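\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Shadowing without Hyperbolicity from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2016 Bernardes, Cirilo, Darji, Messaoudi and Pujals found an open set of
invertible weighted shifts which are chaotic, hence not hyperbolic, and yet
have the shadowing, limit shadowing and $\ell_p$ shadowing properties. We give
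a short, self-contained proof of their theorem. One algebraic identity shows
that an invertible operator $T$ has all these shadowing properties as soon as
$\|TP\| + \|T^{-1}(I-P)\| < 1$ for some operator $P$. For a shift, this
inequality is read off the weights. The proof of shadowing uses no invariant
subspaces, no spectral theory and no estimates on the iterates of $T$.%
\footnote{2020 {\em Mathematics Subject Classification:} Primary 47A16.
Secondary 37B65, 47B37.

{\em Keywords:} Shadowing, limit shadowing, hyperbolic, frequently
hypercyclic, weighted shifts.}
\end{abstract}


\section{Introduction}

A dynamical system has the shadowing property when its approximate
trajectories stay close to exact ones. The classical source of this property
is hyperbolicity. For invertible operators the two notions agree in finite
dimension \cite{Omb}, and also among normal operators on Hilbert spaces
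\cite{Maz}. Background on shadowing and on linear dynamics can be found in the
books \cite{Pil} and \cite{GP}, respectively.

\smallskip
Whether the two notions always agree was asked in \cite{Maz}. Bernardes,
Cirilo, Darji, Messaoudi and Pujals \cite{BCDMP} showed that they do not. Their
main theorem (Theorem~D of the 2016 preprint; see Theorem~B of the journal
version) provides, on $c_0(\Z)$ and on each $\ell_q(\Z)$ with
$1 \leq q < \infty$, an invertible weighted shift which satisfies the frequent
hypercyclicity criterion and has shadowing, limit shadowing and $\ell_p$
shadowing for all $1 \leq p < \infty$, as do all nearby weighted shifts.

\smallskip
The purpose of this note is to give a simpler proof of that theorem, with all
of its conclusions. We describe the contents section by section, together with
the earlier work.

\smallskip
In Section 2, we prove that the inequality $\|TP\| + \|T^{-1}Q\| < 1$, where
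$P + Q = I$, implies the three kinds of shadowing (Proposition~\ref{Crit}).
As is well known \cite{Pil}, the task is to solve $y_{n+1} - Ty_n = z_n$ with
control on $y$. In \cite{BCDMP}, $P$ and $Q$ are complementary projections
whose ranges are invariant under $T$ and $T^{-1}$, respectively. The spectral
radius formula gives exponential bounds for all the operators $T^kP$ and
$T^{-k}Q$, and the Green series
\begin{equation}\label{Green}
y_n = \sum_{k=0}^\infty T^kPz_{n-k-1} - \sum_{k=1}^\infty T^{-k}Qz_{n+k-1}
\end{equation}
is then estimated separately for bounded, null, summable and $p$-summable $z$.
Later work \cite{Pit,MNST,DP2} allows more general maps $P$, but keeps the
exponential bounds on all iterates. A second route to ordinary shadowing is its
characterization by the surjective spectrum, due to Dragi\v{c}evi\'c and Pituk
\cite{DP} and reproved in \cite{MNST}. The recent short proofs of Bernardes and
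Bonilla \cite{BB} rest on that characterization and on local spectral theory.

\smallskip
We keep only the first term of each sum in (\ref{Green}). The result solves the
equation up to an error involving just $TP$ and $T^{-1}Q$, and the only
analysis left is that $I - K$ is invertible when $\|K\| < 1$. Correcting an
approximate right inverse in this way is a standard device; see \cite{DS} for
an instance in shadowing theory. The treatment of several kinds of shadowing
through a choice of sequence space appears in \cite{BD}, and operators $P$ that
are not projections appear in \cite{Pit}. What we add is the observation that
two terms and one inequality are enough.

\smallskip
In Section 3, we deduce the theorem of \cite{BCDMP} (Theorem~A). The shift, the
coordinate projection and the choices made in the frequent hypercyclicity
criterion are those of \cite{BCDMP}. Since our inequality is an open condition,
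it also gives shadowing for perturbations that are not shifts
(Remark~\ref{Open}).

\smallskip
In Section 4, which is not needed for Theorem~A, we show that the same identity
recovers the general sufficient condition for shadowing obtained in
\cite{BCDMP} (Theorem~B and Corollary~\ref{GH}).


\section{Shadowing}

Throughout, $X$ is a real or complex Banach space, and operators are bounded
and linear. Let $T$ be an invertible operator on $X$. The {\em errors} of a
sequence $(x_n)_{n \in \Z}$ in $X$ are the vectors $z_n = x_{n+1} - Tx_n$.
We say that $T$ has
\begin{itemize}
\item the {\em shadowing property} if to each $\eps > 0$ corresponds a
  $\delta > 0$ such that $\sup_n \|z_n\| \leq \delta$ implies
  $\sup_n \|x_n - T^nv\| < \eps$ for some $v \in X$;
\item the {\em limit shadowing property} if $\lim_{|n| \to \infty} \|z_n\| = 0$
  implies $\lim_{|n| \to \infty} \|x_n - T^nv\| = 0$ for some $v \in X$;
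\item the {\em $\ell_p$ shadowing property} if $\sum_n \|z_n\|^p < \infty$
  implies $\sum_n \|x_n - T^nv\|^p < \infty$ for some $v \in X$.
\end{itemize}
In each case $(x_n)_{n \in \Z}$ ranges over all sequences in $X$, bounded or
not.

\begin{proposition}\label{Crit}
Let $T$ be an invertible operator on $X$. If there are operators $P$ and $Q$ on
$X$ with $P + Q = I$ and
\begin{equation}\label{Ineq}
\|TP\| + \|T^{-1}Q\| < 1,
\end{equation}
then $T$ has shadowing, limit shadowing and $\ell_p$ shadowing for every
$p \in [1,\infty)$.
\end{proposition}

\begin{proof}
Let $E$ be any one of the Banach spaces $\ell_\infty(\Z,X)$, $c_0(\Z,X)$,
$\ell_p(\Z,X)$ of $X$-valued sequences. The translation $(Ux)_n = x_{n+1}$ of
$X^\Z$ maps $E$ isometrically onto itself. Each operator on $X$ acts on $X^\Z$
term by term; this action commutes with $U$ and has the same norm on $E$ as on
$X$. Put
$$
R = U^{-1}P - T^{-1}Q \ \ \ \text{ and } \ \ \ K = U^{-1}TP + UT^{-1}Q.
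$$
Multiplying out, we get
\begin{equation}\label{Id}
(U - T)R = P - UT^{-1}Q - U^{-1}TP + Q = I - K.
\end{equation}
By (\ref{Ineq}), $\|K\| < 1$ on $E$. Hence $G = R(I-K)^{-1}$ is a bounded right
inverse of $U - T$ on $E$.

Now let $x \in X^\Z$ be a sequence whose error sequence $z = (U-T)x$ lies in
$E$. Then $(U-T)(x - Gz) = 0$, so $x - Gz = (T^nv)_{n \in \Z}$ for some
$v \in X$. Thus
$$
(x_n - T^nv)_{n \in \Z} = Gz \in E \ \ \ \text{ and } \ \ \
\|Gz\|_E \leq \|G\|\,\|z\|_E.
$$
For $E = \ell_\infty(\Z,X)$ this is shadowing, with any $\delta > 0$ such that
$\|G\|\delta < \eps$. For $E = c_0(\Z,X)$ it is limit shadowing, and for
$E = \ell_p(\Z,X)$ it is $\ell_p$ shadowing.
\end{proof}

\begin{remark}
In dynamical terms, (\ref{Id}) says that replacing each $x_n$ by
$x_n - Pz_{n-1} + T^{-1}Qz_n$ turns the errors $z_n$ into
$TPz_{n-1} + T^{-1}Qz_{n+1}$. Part of each error moves one step into the
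future, the rest moves one step into the past, and the norm of the error
sequence shrinks by a fixed factor. The shadowing trajectory is the limit of
repeated corrections.
\end{remark}


\section{Chaotic weighted shifts with shadowing}

In this section $X = \ell_q(\Z)$ $(1 \leq q < \infty)$ or $X = c_0(\Z)$, with
unit vectors $e_k$, $k \in \Z$. A bounded scalar sequence $(w_k)_{k \in \Z}$
determines the {\em forward weighted shift} $e_k \mapsto w_ke_{k+1}$ and the
{\em backward weighted shift} $e_k \mapsto w_ke_{k-1}$. These are invertible
exactly when $\inf_k |w_k| > 0$.

\smallskip
An operator $T$ is {\em hyperbolic} if its spectrum $\sigma(T)$ misses the unit
circle $\T$; for real scalars, $\sigma(T)$ is the spectrum of the
complexification. It satisfies the {\em frequent hypercyclicity criterion} if
some dense set $X_0 \subset X$ carries a map $S : X_0 \to X_0$ such that, for
all $x \in X_0$, $TSx = x$ and the series $\sum_{n \geq 0} T^nx$ and
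$\sum_{n \geq 0} S^nx$ converge unconditionally. Such an operator is frequently
hypercyclic, mixing and Devaney chaotic \cite[Section~9.2]{GP}.

\medskip
\noindent {\bf Theorem A.}
{\it Let $X = \ell_q(\Z)$ $(1 \leq q < \infty)$ or $X = c_0(\Z)$, and let $T_0$
be the forward shift on $X$ with weights $4$ for $k < 0$ and $1/4$ for
$k \geq 0$. Then every weighted shift $T$ on $X$ with $\|T - T_0\| < 1/4$,
including $T_0$ itself,
\begin{enumerate}
\item [\rm (a)] is invertible and has shadowing, limit shadowing and $\ell_p$
  shadowing for every $p \in [1,\infty)$;
\item [\rm (b)] satisfies the frequent hypercyclicity criterion and is not
  hyperbolic.
\end{enumerate}}

\begin{proof}
Put $\eta = \|T - T_0\| < 1/4$. Evaluation at $e_{-1}$ shows that backward
shifts are at distance at least $4$ from $T_0$. So $T$ is a forward shift, and
evaluation at $e_k$ shows that its weights satisfy
$$
|w_k| \geq 3 \ \text{ for } k < 0, \ \ \ \ \ \
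\tfrac14 - \eta \leq |w_k| \leq \tfrac12 \ \text{ for } k \geq 0.
$$

\noindent (a): The weights are bounded away from $0$, so $T$ is invertible,
with $T^{-1}e_k = e_{k-1}/w_{k-1}$. Let $P$ and $Q$ be the projections onto the
coordinates $k \geq 0$ and $k < 0$, respectively. Then
$$
\|TP\| + \|T^{-1}Q\|
  = \sup_{k \geq 0} |w_k| + \sup_{k < 0} \frac{1}{|w_{k-1}|}
  \leq \frac12 + \frac13 < 1,
$$
and Proposition~\ref{Crit} applies.

\smallskip
\noindent (b): Fix $k$. The ratio $\|T^{n+1}e_k\|/\|T^ne_k\| = |w_{k+n}|$ is at
most $1/2$ for $n \geq -k$ and at least $3$ for $n < -k$. Hence
$\sum_{n \in \Z} \|T^ne_k\| < \infty$. By linearity, the criterion holds with
$X_0$ the span of the vectors $e_k$ and $S = T^{-1}|_{X_0}$. Finally,
$\sum_{n \in \Z} T^ne_0$ is a fixed vector of $T$ whose $0$th coordinate is
$1$, so $1 \in \sigma(T)$.
\end{proof}

\begin{remark}\label{Open}
The preprint \cite{BCDMP} asks whether shadowing survives perturbations that
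are not shifts. It does, since shadowing is now known to be an open property
\cite{CGP}. Here this is immediate for all three kinds of shadowing: with $P$
and $Q$ fixed, the invertible operators satisfying (\ref{Ineq}) form an open
set containing $T_0$.

The operators near $T_0$ are not hyperbolic either. Indeed, let
$R_0 = P - T_0^{-1}Q$. The operator $(I - T_0)R_0 = I - T_0P - T_0^{-1}Q$ is
invertible by (\ref{Ineq}), and hence so is $(I - T)R_0$ for all $T$ near
$T_0$. But $R_0$ is not onto, because every vector in its range vanishes at the
coordinate $-1$. Therefore $I - T$ is not invertible.
\end{remark}


\section{Generalized hyperbolicity}

We return to an arbitrary Banach space $X$. Inequality (\ref{Ineq}) asks for a
definite contraction after one step, but any fixed number of steps will do.

\medskip
\noindent {\bf Theorem B.}
{\it Let $T$ be an invertible operator on $X$, and let $P$ and $Q$ be operators
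on $X$ with $P + Q = I$. If $\|T^mP\| + \|T^{-m}Q\| < 1$ for some integer
$m \geq 1$, then $T$ has shadowing, limit shadowing and $\ell_p$ shadowing for
every $p \in [1,\infty)$.}

\begin{proof}
Let $E$ and $U$ be as in the proof of Proposition~\ref{Crit}. The first
paragraph of that proof, with $U^m$ and $T^m$ in place of $U$ and $T$, gives a
bounded right inverse of $U^m - T^m$ on $E$. Since
$$
U^m - T^m = (U - T)(U^{m-1} + U^{m-2}T + \cdots + T^{m-1}),
$$
$U - T$ also has a bounded right inverse on $E$. The second paragraph then
applies unchanged.
\end{proof}

The operators in the next statement, which is due to \cite{BCDMP}, were named
{\em generalized hyperbolic} in \cite{CGP}. We write $\D$ for the open unit
disc.

\begin{corollary}\label{GH}
Let $T$ be an invertible operator on $X = M \oplus N$, where the subspaces $M$
and $N$ are closed, $T(M) \subset M$ and $T^{-1}(N) \subset N$. If the spectra
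of $T|_M$ and $T^{-1}|_N$ lie in $\D$, then $T$ has shadowing, limit shadowing
and $\ell_p$ shadowing for every $p \in [1,\infty)$.
\end{corollary}

\begin{proof}
The projections $P$ onto $M$ and $Q$ onto $N$ given by the decomposition are
bounded. By the spectral radius formula,
$$
\|T^mP\| + \|T^{-m}Q\|
  \leq \|(T|_M)^m\|\,\|P\| + \|(T^{-1}|_N)^m\|\,\|Q\| \to 0
  \ \ \text{ as } m \to \infty,
$$
so Theorem~B applies.
\end{proof}

\begin{remark}
An invertible operator is called {\em pseudo-hyperbolic} in \cite{MNST} if
$\|T^mP\|$ and $\|T^{-m}(I-P)\|$ decay exponentially for some operator $P$.
Theorem~B clearly covers these operators, whose shadowing property was proved
in \cite{Pit}. For complex scalars it covers no others. Indeed, its proof, with
a scalar $\lambda \in \T$ in place of $U$, shows that $\lambda I - T$ is right
invertible for all $\lambda \in \T$, and this characterizes
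pseudo-hyperbolicity \cite{MNST}. The class is thus a known one, and the gain
is that a single inequality leads directly to the three shadowing properties.
\end{remark}


\begin{thebibliography}{99}

\bibitem{BD} L. Backes and D. Dragi\v{c}evi\'c,
{\it Shadowing for nonautonomous dynamics},
Adv. Nonlinear Stud. {\bf 19} (2019); arXiv:1803.06402.

\bibitem{BB} N. C. Bernardes Jr. and A. Bonilla,
{\it Shadowing property for linear operators on Banach spaces},
arXiv:2611.24907 (2026).

\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi
and E. R. Pujals, {\it Expansivity and shadowing in linear dynamics},
J. Math. Anal. Appl. {\bf 461} (2018), 796--816; preprint arXiv:1612.02921
(December 2016).

\bibitem{CGP} P. Cirilo, B. Gollobit and E. Pujals,
{\it Dynamics of generalized hyperbolic linear operators},
Adv. Math. {\bf 387} (2021); see also arXiv:1907.01146.

\bibitem{DP} D. Dragi\v{c}evi\'c and M. Pituk,
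{\it Duality between shadowing and uniform expansivity in linear dynamics},
Theorem~2.2, as quoted in \cite{BB} and \cite{MNST}.

\bibitem{DP2} D. Dragi\v{c}evi\'c and M. Pituk,
{\it Shadowing and topological stability via generalized pseudo-hyperbolicity
in autonomous and nonautonomous linear dynamics}, arXiv:2610.08426 (2026).

\bibitem{DS} D. Dragi\v{c}evi\'c and S. Slijep\v{c}evi\'c,
{\it Characterization of hyperbolicity and generalized shadowing lemma},
arXiv:1107.3216 (2011).

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris Manguillot,
{\it Linear Chaos}, Universitext, Springer, London, 2011.

\bibitem{Maz} M. Mazur,
{\it Hyperbolicity, expansivity and shadowing for the class of normal
operators}, Funct. Differ. Equ. {\bf 7} (2000), 147--156.

\bibitem{MNST} A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos,
{\it On generalized hyperbolicity, stability, and shadowing for linear
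operators}, arXiv:2608.17021 (2026).

\bibitem{Omb} J. Ombach,
{\it The shadowing lemma in the linear case},
Univ. Iagel. Acta Math. {\bf 31} (1994), 69--74.

\bibitem{Pil} S. Yu. Pilyugin,
{\it Shadowing in Dynamical Systems},
Lecture Notes in Mathematics 1706, Springer, Berlin, 1999.

\bibitem{Pit} M. Pituk,
{\it Spectral characterization of shadowing for linear operators on Hilbert
spaces}, arXiv:2511.12272 (2025).

\end{thebibliography}

\end{document}
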